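\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Uo}{\mathrm{U}_1}
\newcommand{\Ul}{\mathrm{U}_1[<]}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ofin}{\mathcal{O}_{\mathit{fin}}}

\begin{document}

\title{Uniform One-Dimensional Fragment\\ with Free Use of a Linear Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The uniform one-dimensional fragment $\Uo$ generalises two-variable logic to relation symbols of arbitrary arity. Iso-Tuisku and Kuusisto proved that it is \textsc{NExpTime}-complete with one linear order that obeys the uniformity condition, and undecidable with two linear orders that are exempt from it. We settle the case of one exempt order. The resulting logic $\Ul$ is \textsc{2ExpSpace}-complete over arbitrary linear orders, over well-orders and over finite orders. If arities are bounded by $r$, it is \textsc{NExpTime}-complete for $r=1$, \textsc{ExpSpace}-complete for $r=2,3$, and \textsc{2ExpSpace}-complete for $r\geq 4$.
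\end{abstract}

\section{Introduction}

The satisfiability problem of two-variable logic $\mathrm{FO}^2$ is \textsc{NExpTime}-complete \cite{GKV}, and Otto \cite{Otto} showed that a built-in linear order does not change this. Extensions of $\mathrm{FO}^2$ by orders and successor relations are still actively studied; see, e.g., \cite{BKS,ZH}. The \emph{uniform one-dimensional fragment} $\Uo$ of Hella and Kuusisto \cite{HK} takes $\mathrm{FO}^2$ to vocabularies of higher arity. Its quantifiers come in blocks that leave at most one variable free, and the non-unary atoms combined directly under a block must all have the same set of variables. The second requirement is called \emph{uniformity}. Equality is exempt from it, and the logic is \textsc{NExpTime}-complete \cite{KK14}.

A built-in relation can be used either uniformly, like an ordinary symbol, or \emph{freely}, like equality. Iso-Tuisku and Kuusisto \cite{IK} proved that $\Uo$ with a uniformly used order is \textsc{NExpTime}-complete over linear orders, well-orders and finite orders. They also proved undecidability for two freely used orders. One freely used equivalence relation gives a \textsc{2NExpTime}-complete logic \cite{KK15}. The decidability of $\Ul$, the logic with one freely used order, was posed as an open problem by Kuusisto \cite{Kuu}. Free use lets a formula speak about the points between the members of a tuple, as in
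\[
\forall x\forall y\forall z\,\bigl((Rxy\wedge x<z\wedge z<y)\rightarrow Pz\bigr).
\]
The closest positive result that we know of is due to Kiero\'nski and Kuusisto \cite{KKwords}. They prove \textsc{NExpTime}-completeness over words and $\omega$-words when all uninterpreted symbols are unary. They also show that one uninterpreted binary symbol causes undecidability if uniformity is dropped altogether.

In this article we show that $\Ul$ is decidable over all three classes considered in \cite{IK}, and we determine its complexity for every bound on the arity of the uninterpreted symbols. Over each of the classes, the problem is complete for the following complexity class.
\begin{center}
\begin{tabular}{c|c|c|c}
arity bound & $1$ & $2$ or $3$ & $\geq 4$, or no bound\\ \hline
complexity & \textsc{NExpTime} & \textsc{ExpSpace} & \textsc{2ExpSpace}
\end{tabular}
\end{center}
The last two entries also hold over each of $\mathbb N$, $\mathbb Q$ and $\mathbb R$, and they remain valid if the successor relation may be used freely too.

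The upper bounds come from a translation into temporal logic that preserves the underlying order, whatever that order is. We then apply the \textsc{PSpace} bounds of Reynolds \cite{Rey} and of Demri and Rabinovich \cite{DR}. The main difficulty is that several elements may need incompatible facts on the same tuple. We show that a few unary predicates can certify that all such conflicts are avoidable.

We use the normal form, tables and live variables of \cite{KK14,IK}. Our certificate combines a colouring at distance two, in the spirit of Pratt-Hartmann's chromatic structures \cite{PH}, with Hall's theorem, which Fiuk and Kiero\'nski \cite{FK} used to build models of a related logic. The monotonicity behind the bound for arity three is familiar from \cite{EVW,KKwords}. The lower bounds use nested counters, which go back to Stockmeyer \cite{Sto}. For binary symbols the lower bound parallels the \textsc{ExpSpace}-hardness of $\mathrm{FO}^2$ with a between predicate \cite{KLPS}.

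Section \ref{sec:prelim} fixes notation and Section \ref{sec:analysis} develops the tools. Section \ref{sec:reduction} gives the translation and the main result, Theorem \ref{thm:main}. Section \ref{sec:lower} proves the lower bounds. The appendices treat arity three, unary vocabularies and the successor relation.

\section{Preliminaries}\label{sec:prelim}

Let $\tau$ be a finite relational vocabulary. We treat $<$ and $=$ as logical symbols, so they are not in $\tau$ and do not count towards arity bounds. An \emph{$X$-atom} is an atom $Rx_1\dots x_k$ with $R\in\tau$ and $\{x_1,\dots,x_k\}=X$. The formulae of $\Ul$ are generated as follows.
\begin{enumerate}
\item Atoms with only one variable, and all atoms $x=y$ and $x<y$, are formulae.
\item Boolean combinations of formulae are formulae.
\item Let $\chi$ be a Boolean combination of formulae and of $X$-atoms, for a single set $X$. If $\exists\bar y\,\chi$ has at most one free variable, then it is a formula.
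\end{enumerate}
The main theorem of \cite{IK} concerns the fragment in which $<$ is treated like a symbol of $\tau$.

A \emph{matrix} is a quantifier-free $\chi$ as in clause 3. Its \emph{live variables} are those in $X$, where we take $X=\emptyset$ if no $\tau$-atom of $\chi$ has two distinct variables. A sentence is in \emph{normal form} if it is a conjunction of \emph{existential conjuncts} $\forall x\exists\bar y\,\chi$ and \emph{universal conjuncts} $\forall\bar x\,\chi$, with matrices $\chi$.

As in \cite{KK14}, a sentence is put into normal form in polynomial time. We repeatedly replace an innermost subformula $\exists\bar y\,\chi(x,\bar y)$ by $Px$, with $P$ fresh, and add the conjuncts $\forall x\exists\bar y(Px\to\chi)$ and $\forall x\forall\bar y(\chi\to Px)$. For closed subformulae, $x$ is a dummy variable. This adds only unary symbols and does not change the orders on which the sentence has a model.

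Throughout, \emph{exponential} means at most $2^{p(|\varphi|)}$ and \emph{doubly exponential} means at most $2^{2^{p(|\varphi|)}}$, where $p$ is a fixed polynomial and $\varphi$ is the input sentence.

\subsection{Structure classes}

Orders are nonempty and may have any cardinality. We write $\mathcal O$, $\mathcal{WO}$ and $\Ofin$ for the classes of linear orders, well-orders and finite linear orders. A sentence is \emph{satisfiable over} a class if it has a model on some order in the class. We also regard each of $\mathbb N$, $\mathbb Q$ and $\mathbb R$ as a class with one member.

\subsection{Types and tables}

A \emph{$1$-type} assigns truth values to the atoms $Rx\dots x$ with $R\in\tau$. For $k\geq2$, a \emph{$k$-table} assigns truth values to all $\{x_1,\dots,x_k\}$-atoms. In an ordered structure, the \emph{table of a set} $\{a_1<\dots<a_k\}$ is the table realised by $(a_1,\dots,a_k)$. A structure on a given order amounts to an independent choice of a $1$-type for each point and a table for each finite set of at least two points.

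There are exponentially many $1$-types, and a table is described by exponentially many bits. If all arities are at most three, a table has at most $6|\tau|$ bits.

\subsection{Temporal logic}

A \emph{labelled order} is a linear order with unary predicates. The formulae of $\TL$ are built from such predicates by Boolean connectives, a ternary modality $\Un$, and its mirror image. The formula $\Un(A,B,C)$ holds at $x$ if $C$ holds at some $y>x$ such that the open interval $(x,y)$ splits into an initial segment satisfying $A$ and a final segment satisfying $B$. Either segment may be empty. Like Stavi's connectives, this modality can look across a Dedekind gap.

The usual strict until is $A\mathbin{\Un}C:=\Un(A,A,C)$. We put $\Diamond^+C:=\top\mathbin{\Un}C$ and write $\Diamond^-$ for the mirror image. The \emph{size} of a formula is its number of distinct subformulae. A \emph{model} of a $\TL$-formula is a labelled order in which it holds \emph{at every point}.

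\begin{proposition}\label{prop:tl}
Over each of $\mathcal O$, $\mathcal{WO}$, $\Ofin$, $\mathbb N$, $\mathbb Q$ and $\mathbb R$, the existence of a model of a $\TL$-formula is decidable in polynomial space.
\end{proposition}
\begin{proof}
Satisfiability for temporal logic with strict until and since is in \textsc{PSpace} over the class of ordinals \cite{DR} and over $\mathbb R$ \cite{Rey}. These orders are Dedekind complete, so on them $\Un(A,B,C)$ is equivalent to
\[
(A\mathbin{\Un}C)\vee(B\mathbin{\Un}C)\vee\bigl(A\mathbin{\Un}((A\vee B)\wedge(B\mathbin{\Un}C))\bigr).
\]
Truth at every point is expressible, and shared subformulae can be named by fresh predicates. This covers $\mathcal{WO}$ and $\mathbb R$. Among well-orders, we single out $\Ofin$ (respectively, $\mathbb N$) by saying that every point except the least has an immediate predecessor, and that there is (respectively, is not) a greatest point.

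A formula with a model has a countable model, and its order embeds into $\mathbb R$. Thus $\mathcal O$ reduces to $\mathbb R$ by relativising to a fresh nonempty predicate $V$, which turns $\Un(A,B,C)$ into $\Un(V\to A,V\to B,V\wedge C)$. For $\mathbb Q$ we also require $V$ to be dense in $\mathbb R$, by the formula $\neg((\neg V)\mathbin{\Un}\top)$. A countable elementary substructure of a model on such a set $V$ has the order type of $\mathbb Q$.
\end{proof}

\section{Analysing witnesses in ordered structures}\label{sec:analysis}

\subsection{Describing words in intervals}

A \emph{word} is a finite sequence $w=w_1\dots w_l$ of $\TL$-formulae, called its letters. An \emph{occurrence} of $w$ in a subset $I$ of a labelled order is a sequence $a_1<\dots<a_l$ in $I$ such that $w_i$ holds at $a_i$ for all $i$. The points need not be consecutive. The empty word $\varepsilon$ occurs in every set, and the word $\bot$ in none. The \emph{gap atom} $[w](x,y)$ says that $x<y$ and that $w$ occurs in $(x,y)$. We allow $x=-\infty$ and $y=\infty$.

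\begin{lemma}\label{lem:interval}
Let $\bar u$ and $\bar v$ be tuples of words and let $\psi\in\TL$. The property
\[
\exists y\,\Bigl(x<y\wedge\psi(y)\wedge\bigwedge_i[u_i](x,y)\wedge\bigwedge_j\neg[v_j](x,y)\Bigr)
\]
is defined on all labelled orders by a $\TL$-formula $\langle\bar u,\bar v\rangle\psi$. This formula can be built from $\psi$ and the letters in time polynomial in $\prod_i(|u_i|+2)\prod_j(|v_j|+2)$. The same holds for the mirror image.
\end{lemma}
\begin{proof}
If some $v_j$ is empty, take $\bot$. Otherwise we use induction on the total length of the words. Let $c(\bar v)$ say that none of the first letters of the $v_j$ holds. Let $\mathit{step}(\bar u,\bar v;\bar u',\bar v')$ say the following about the current point:
\begin{itemize}
\item for each $i$, either $u_i'=u_i$, or $u_i=Pu_i'$ and $P$ holds;
\item for each $j$, the word $v_j'$ is $v_j$ without its first letter if that letter holds, and is $v_j$ otherwise.
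\end{itemize}
We define $\langle\bar u,\bar v\rangle\psi$ as the disjunction of the formulae
\begin{equation}\label{eq:step}
\Un\bigl(c(\bar v),\ c(\bar v'),\ \mathit{step}(\bar u,\bar v';\bar u'',\bar v'')\wedge\langle\bar u'',\bar v''\rangle\psi\bigr).
\end{equation}
Here each $v_j'$ is a nonempty suffix of $v_j$, the pair $(\bar u'',\bar v'')$ arises from $(\bar u,\bar v')$ by deleting the first letters of zero or more words, and $(\bar u'',\bar v'')\neq(\bar u,\bar v)$. If all $u_i$ are empty, we add the disjunct $c(\bar v)\mathbin{\Un}\psi$. Only tuples of suffixes arise in the recursion, which gives the time bound.

The added disjunct clearly implies the property. Suppose that \eqref{eq:step} holds at $x$, with endpoint $z$ and splitting $(x,z)=I_0\cup I_1$. Let $y$ witness $\langle\bar u'',\bar v''\rangle\psi$ at $z$. By the step formula, each $u_i$ occurs in $[z,y)$ and no $v_j'$ does. The first letter of $v_j'$ fails on $I_1$, so $v_j'$ does not occur in $I_1\cup[z,y)$, and therefore neither does $v_j$. The first letter of $v_j$ fails on $I_0$, so $v_j$ does not occur in $(x,y)$.

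Conversely, let $y$ witness the property at $x$. Choose an occurrence of each $u_i$ in $(x,y)$, and let $H$ be the finite set of points used. Let $I_0$ be the largest initial segment of $(x,y)$ satisfying $c(\bar v)$, and let $I_1=(x,y)\setminus I_0$. If $H$ and $I_1$ are both empty, the added disjunct holds.

Suppose that $H$ meets $I_0$ or that $I_1$ has a least point. Let $z$ be the least point of $H\cup I_1$, and put $\bar v'=\bar v$. Delete the first letter of each $u_i$ whose chosen occurrence starts at $z$, and of each $v_j$ whose first letter holds at $z$. At least one letter is deleted, and $y$ witnesses the resulting property at $z$. Hence \eqref{eq:step} holds.

In the remaining case $I_1$ is nonempty, has no least point, and contains $H$. Let $v_j'$ be the shortest suffix of $v_j$ that does not occur in $I_1$, and write $v_j'=Pv$. Then $v$ occurs in $I_1$, and $P$ fails at all points of $I_1$ before that occurrence (on all of $I_1$ if $v=\varepsilon$). So there is $z\in I_1$ below all of $H$ such that $c(\bar v')$ holds on $I_1\cap(x,z]$. By the maximality of $I_0$ we have $\bar v'\neq\bar v$. Now \eqref{eq:step} holds with $(\bar u'',\bar v'')=(\bar u,\bar v')$.
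\end{proof}

Let $\Pi$ be a finite set of predicates and let $W=\Pi^{\leq n}$ be the set of words over $\Pi$ of length at most $n$. A \emph{gap formula over $W$} is a Boolean combination of unary atoms, order and equality atoms, and gap atoms with words in $W$. Its unary atoms may use predicates outside $\Pi$.

\begin{lemma}\label{lem:gap}
Let $\eta(x,\bar y)$ be a gap formula over $W$ with $q$ variables, and let $p$ be the number of predicates in $\eta$ and $\Pi$ together. Then $\exists\bar y\,\eta$ is equivalent to a $\TL$-formula computable in time $\mathrm{poly}(|\eta|)\cdot2^{\mathrm{poly}(p,q,n,|W|)}$.
\end{lemma}
\begin{proof}
A set $Y=\{a_1<\dots<a_k\}$ has the \emph{gaps} $(-\infty,a_1),(a_1,a_2),\dots,(a_k,\infty)$. Its \emph{description} lists the predicates true at each $a_i$ and the words of $W$ occurring in each gap. As $W$ is closed under factors, the description decides all gap formulae on $Y$. So $\exists\bar y\,\eta$ is a disjunction of statements ``$x$ is the $h$-th point of a set with description $\delta$'', where $h\leq k\leq q$. There are at most $q^2\,2^{pq+(q+1)|W|}$ such statements.

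We express each of them by moving outwards from $x$ in both directions. A bounded gap is crossed by Lemma \ref{lem:interval}, with $\bar u$ listing the words of $W$ that occur in it and $\bar v$ the others. This costs time polynomial in $(n+2)^{|W|}$. The two unbounded gaps are described by Boolean combinations of formulae $\Diamond^+(w_1\wedge\Diamond^+(w_2\wedge\cdots))$ and their mirror images.
\end{proof}

\subsection{Defining requests}\label{sec:requests}

Fix a normal form sentence $\varphi$. Let $n\geq3$ bound the number of variables in each conjunct and let $r$ bound the arities. Call a set $S$ \emph{relevant} if $2\leq|S|\leq\min(n,r)$. Only the tables of relevant sets affect the truth of $\varphi$. We regard the $1$-types as predicates.

Consider an assignment to the variables of a conjunct with matrix $\chi$. Let $w$ be the word of the $1$-types of its image, in increasing order. Let $\pi$ send each variable to its position in $w$, and let $J$ be the set of positions of the live variables. If $|J|\leq1$, the truth value of $\chi$ depends only on $(w,\pi)$. Otherwise uniformity gives a set $\cB$ of $|J|$-tables, depending only on $(\chi,w,\pi)$, such that $\chi$ is true iff the set of points at the positions in $J$ has its table in $\cB$. There are exponentially many triples $(\chi,w,\pi)$, and we represent $\cB$ by its triple.

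The \emph{$J$-part} of an occurrence $a_1<\dots<a_l$ of $w$ is $\{a_j\mid j\in J\}$. A set $S$ \emph{carries} $(w,J)$ if it is the $J$-part of some occurrence of $w$. This is expressed by a conjunction of unary atoms on $S$ and one gap atom for each gap of $S$.

The triples of the universal conjuncts give two conditions. A word $w$ is \emph{forbidden} if it belongs to such a triple with $|J|\leq1$ that makes $\chi$ false. A table $\beta$ is \emph{admissible} for a relevant set $S$ if $\beta\in\cB$ for every such triple for which $S$ carries $(w,J)$. The universal conjuncts hold iff no forbidden word occurs and the table of every relevant set is admissible for it.

A \emph{request} is a tuple $\rho=(w,h,J,\cB)$, where $w$ is a word, $h$ a position, $J$ a set of positions and $\cB$ a set of $|J|$-tables. A set $S$ \emph{fits} $(a,\rho)$ if some occurrence of $w$ has $h$-th point $a$ and $J$-part $S$. A point $a$ \emph{meets} $\rho$ if some set that fits $(a,\rho)$ has its table in $\cB$. If $|J|\leq1$, we omit $\cB$ and the condition on the table, and call $\rho$ \emph{plain}. Otherwise $\rho$ is \emph{local} if $h\in J$, and \emph{remote} if $h\notin J$.

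Each triple of an existential conjunct $\forall x\exists\bar y\,\chi$ gives a request with $h=\pi(x)$. We discard the plain ones that make $\chi$ false. The conjunct holds iff every point meets one of its remaining requests.

\subsection{Making requests local}

A single set can serve the remote requests of infinitely many points. The next lemma hands such requests over to members of the set.

\begin{lemma}\label{lem:local}
In exponential time one can compute a set $\Pi$ of predicates containing the $1$-types, a set $D$ of local requests with words in $W=\Pi^{\leq n}$, predicates $Q_d$ for $d\in D$, and a $\TL$-formula $\theta$, such that the following are equivalent for every linear order $L$.
\begin{itemize}
\item[(a)] $\varphi$ has a model on $L$.
\item[(b)] There are a model of $\theta$ on $L$ and an assignment of admissible tables to all relevant sets, under which every point of $Q_d$ meets $d$, for all $d\in D$.
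\end{itemize}
In each request in $D$, the letters at the positions in $J$ are $1$-types.
\end{lemma}
\begin{proof}
The formula $\theta$ says that exactly one $1$-type holds, that no forbidden word occurs, and that each existential conjunct has a request $\rho$ for which the formula $\theta_\rho$ below holds. The set $D$ consists of the requests $d$ whose predicates $Q_d$ are used in these formulae. Let $\rho=(w,h,J,\cB)$, and write $w_{<h}$, $w_{>h}$ and $w_{(i,j)}$ for the factors of $w$ at the indicated positions.

\emph{Case 1: $\rho$ is plain or local.} For plain $\rho$, let $\theta_\rho(x)$ be $w_h(x)\wedge[w_{<h}](-\infty,x)\wedge[w_{>h}](x,\infty)$. For local $\rho$, let it be $Q_\rho(x)$.

\emph{Case 2: $\rho$ is remote and $h<j:=\min J$.} Put $d=(w,j,J,\cB)$, and let $\theta_\rho(x)$ be
\[
w_h(x)\wedge[w_{<h}](-\infty,x)\wedge\exists y\,\bigl(Q_d(y)\wedge[w_{(h,j)}](x,y)\bigr).
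\]
The case $h>\max J$ is symmetric.

\emph{Case 3: $\rho$ is remote and $i<h<j$ for consecutive members $i,j$ of $J$.} Add to $\Pi$ a fresh predicate $Z=Z_\rho$, whose points we call \emph{anchors}. Let $w'$ be $w$ with the letter at position $h$ replaced by $Z$. Put $d^-=(w',i,J,\cB)$, $d^+=(w',j,J,\cB)$, $u=w_{(i,h)}$ and $v=w_{(h,j)}$. Let $\theta_\rho(x)$ be the conjunction of $w_h(x)$ with
\begin{align*}
&\exists y\,\bigl(Q_{d^+}(y)\wedge[v](x,y)\wedge\neg[Zv](x,y)\bigr)\\
\vee\ &\exists y\,\bigl(Q_{d^-}(y)\wedge[u](y,x)\wedge\neg[uZ](y,x)\bigr).
\end{align*}
By Lemma \ref{lem:interval}, $\theta$ can be written in $\TL$ in exponential time.

Assume (b). It suffices to show that $\theta_\rho(x)$ implies that $x$ meets $\rho$. This is immediate in Case 1. In Case 2, take an occurrence by which $y$ meets $d$, and replace its points before position $j$ by those supplied by $\theta_\rho(x)$. The $J$-part does not change.

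In Case 3, assume by symmetry that the first disjunct holds. Let $a_1<\dots<a_l$ be an occurrence of $w'$ by which $y=a_j$ meets $d^+$. Then $a_h$ is an anchor and $v$ occurs in $(a_h,y)$. As $Zv$ does not occur in $(x,y)$, we have $a_h\leq x$. Replace $a_h,\dots,a_{j-1}$ by $x$ followed by an occurrence of $v$ in $(x,y)$. This gives an occurrence of $w$ with the same $J$-part, so $x$ meets $\rho$.

Now assume (a), and take the $1$-types and tables from a model. For $\rho$ as in Case 3 and each set $S$ with table in $\cB$, let $X_S$ be the set of all $x$ such that $S$ fits $(x,\rho)$. By Zorn's lemma, let $Z_\rho$ be a maximal subset of $\bigcup_SX_S$ that has at most one point in each $X_S$. After choosing all anchors, let $Q_d$ be the set of points that meet $d$. It remains to show that $\theta_\rho(x)$ holds whenever $x$ meets $\rho$. Only Case 3 needs an argument.

By maximality, some $X_S$ contains both $x$ and an anchor $z$, possibly $z=x$. Assume by symmetry that $z\leq x$. Let $y$ be the member of $S$ that corresponds to position $j$. Since $z\in X_S$, the point $y$ meets $d^+$. Since $x\in X_S$, the word $v$ occurs in $(x,y)$. Suppose that $Zv$ occurred in $(x,y)$, starting at an anchor $z'$. All anchors satisfy $w_h$. We could therefore substitute this occurrence at positions $h,\dots,j-1$ of an occurrence showing $x\in X_S$, and obtain $z'\in X_S$. As $z\leq x<z'$, the set $X_S$ would contain two anchors. So the first disjunct holds.
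\end{proof}

\subsection{Resolving conflicts}

A \emph{selection problem} on a set $L$ consists of \emph{slots} and \emph{tasks}. Each slot has a \emph{support}, which is a subset of $L$ of size at most $n$. Each task has an \emph{owner} in $L$, a \emph{value}, and a set of \emph{options}, which are slots whose supports contain the owner. Each point owns at most $M\geq1$ tasks. A \emph{solution} chooses an option for every task so that tasks choosing the same slot have the same value. Put
\[
\Delta=Mn,\qquad K=2\Delta^2 .
\]

A \emph{marking} gives each point $a$ a colour $c(a)\in\{0,\dots,K\}$ and a set $F(a)$ of colours. An option of a task with owner $a$ is a \emph{candidate} of that task if $c(a)\notin F(b)$ for all $b\neq a$ in its support. A task is \emph{poor} if it has fewer than $K$ candidates, and \emph{rich} otherwise.

\begin{lemma}\label{lem:select}
A selection problem has a solution iff there is a marking under which each poor task can designate one of its candidates so that
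\begin{itemize}
\item[(i)] poor tasks that designate the same slot have the same value, and
\item[(ii)] for every task $t$, at most $K/2$ poor tasks designate a candidate of $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that such a marking and designation are given. Let the poor tasks choose their designated slots. By (ii), each rich task has at least $K/2\geq\Delta$ undesignated candidates. Retain exactly $\Delta$ of them. A slot is an option of at most $\Delta$ tasks, so any $j$ rich tasks together retain at least $j$ slots. By Hall's theorem for arbitrary families of finite sets \cite{Hall}, the rich tasks can choose pairwise distinct retained slots. By (i), this is a solution.

Conversely, let $(\sigma_t)_t$ be a solution. Write $a\to b$ if $b\neq a$ and $b$ lies in the support of $\sigma_t$ for some task $t$ owned by $a$. Every point has out-degree less than $\Delta$. Join distinct points $a$ and $a'$ by an edge whenever $a\to b\to a'$ for some $b$. This graph has an orientation with out-degrees at most $\Delta^2$. Hence every nonempty finite subgraph has a vertex of degree at most $K$, and so all finite subgraphs are $(K+1)$-colourable. By compactness \cite{dBE}, the whole graph has a proper colouring $c$ with $K+1$ colours. Put
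\[
F(b)=\{\,c(a)\mid b\to a\text{ and not }a\to b\,\}.
\]

We claim that $\sigma_t$ is a candidate of $t$. Let $a$ own $t$, and let $b\neq a$ be in the support of $\sigma_t$, so that $a\to b$. If $c(a)\in F(b)$, there is $a'$ with $c(a')=c(a)$ and $b\to a'$ but not $a'\to b$. Then $a'\neq a$ and $a\to b\to a'$, which contradicts the choice of $c$.

Let each poor task $t$ designate $\sigma_t$. Then (i) holds. For (ii), let $a$ own $t$, and suppose that a task owned by $b\neq a$ designates a candidate of $t$. Then $b\to a$ and $c(a)\notin F(b)$, whence $a\to b$. So every task counted in (ii) is owned by $a$ or by an out-neighbour of $a$. There are at most $M\Delta\leq K/2$ such tasks.
\end{proof}

\section{Reducing ordered satisfiability to temporal satisfiability}\label{sec:reduction}

\begin{lemma}\label{lem:main}
From a sentence $\varphi$ of $\Ul$ one can compute, in doubly exponential time, a $\TL$-formula $\varphi^*$ such that $\varphi$ and $\varphi^*$ have models on exactly the same linear orders. If all arities are at most three, exponential time suffices.
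\end{lemma}
\begin{proof}
We prove the first claim here and the second in Appendix \ref{app:ternary}. Put $\varphi$ into normal form and apply Lemma \ref{lem:local}. Write $\cB_d$ for the set of tables of $d\in D$.

Consider a model of $\theta$, together with a table $\beta_d(a)\in\cB_d$ for each $d\in D$ and $a\in Q_d$. These data define a selection problem. The slots are the relevant sets, each being its own support. A point $a\in Q_d$ owns a task $(a,d)$ with value $\beta_d(a)$. The options of this task are the sets that fit $(a,d)$ and for which $\beta_d(a)$ is admissible.

The table assignment in Lemma \ref{lem:local}(b) exists iff every relevant set has some admissible table and this problem has a solution for some choice of the $\beta_d(a)$. Indeed, a solution determines the tables of the chosen sets, and all other sets can take any admissible table. Conversely, an assignment supplies each task with a set and its table. We take $M=|D|+1$, so $K$ is exponential.

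We now express the criterion of Lemma \ref{lem:select}. Introduce predicates for the bits of each $\beta_d(x)$, and for the statements $c(x)=\gamma$ and $\gamma\in F(x)$, where $0\leq\gamma\leq K$. Represent sets by increasing tuples. Carrying is a gap formula over $W$, and membership of $\beta_d(x)$ in a set $\cB$ is a Boolean condition on its bits. So there is a gap formula $\mathit{cand}_d(x,\bar y)$ saying that $x\in Q_d$ and $\bar y$ is a candidate of $(x,d)$. Introduce also predicates $N_{d,j}$ and $E_{d,j}$ for $1\leq j\leq K$. The formula $\varphi^*$ is the conjunction of $\theta$ and four conditions. The first two are as follows.
\begin{enumerate}
\item Every relevant set has an admissible table, every point has exactly one colour, and $\beta_d(x)\in\cB_d$ for all $x\in Q_d$.
\item For $x\in Q_d$, exactly one $N_{d,j}(x)$ holds, and its index $j$ is the minimum of $K$ and the number of candidates of $(x,d)$. Also, exactly one $E_{d,i}(x)$ holds, and $i\leq j$.
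\end{enumerate}
A poor task $(x,d)$ with $E_{d,i}(x)$ designates its $i$-th candidate in the lexicographic order $\prec$. Since the exact number of candidates is recorded, designation is defined by an \emph{existential} formula $\mathit{des}_d(x,\bar y)$, namely
\[
\bigvee_{1\leq i\leq j<K}\exists\bar y_1\dots\exists\bar y_j\Bigl(N_{d,j}(x)\wedge E_{d,i}(x)\wedge\bar y_1\prec\dots\prec\bar y_j\wedge\bar y=\bar y_i\wedge\bigwedge_{s\leq j}\mathit{cand}_d(x,\bar y_s)\Bigr).
\]
The other two conditions are (i) and (ii) of Lemma \ref{lem:select}. They are stated for all requests in $D$ for which the lengths of the tuples match.
\begin{enumerate}\setcounter{enumi}{2}
\item There are no $x,x',\bar y$ with $\mathit{des}_d(x,\bar y)$, $\mathit{des}_{d'}(x',\bar y)$ and $\beta_d(x)\neq\beta_{d'}(x')$.
\item There are no $x$, distinct pairs $(x_0,d_0),\dots,(x_{K/2},d_{K/2})$ and tuples $\bar y_0,\dots,\bar y_{K/2}$ such that $\mathit{cand}_d(x,\bar y_s)\wedge\mathit{des}_{d_s}(x_s,\bar y_s)$ holds for all $s$.
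\end{enumerate}

Each condition says that every point $x$ satisfies a Boolean combination of formulae $\exists\bar z\,\eta(x,\bar z)$, where $\eta$ is a gap formula over $W$ with $O(K^2n)$ variables. The conditions can be written down in doubly exponential time. The number of predicates, the number of variables and $|W|$ are only exponential. Hence Lemma \ref{lem:gap} translates the conditions into $\TL$ in doubly exponential time. Correctness follows from Lemmas \ref{lem:local} and \ref{lem:select}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal K\in\{\mathcal O,\mathcal{WO},\Ofin\}$. The satisfiability problem for $\Ul$ over $\mathcal K$ is \textsc{2ExpSpace}-complete. Its restriction to vocabularies of arity at most $r$ is
\begin{itemize}
\item[(a)] \textsc{NExpTime}-complete for $r=1$,
\item[(b)] \textsc{ExpSpace}-complete for $r=2$ and $r=3$,
\item[(c)] \textsc{2ExpSpace}-complete for each $r\geq4$.
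\end{itemize}
The general claim, (b) and (c) also hold over each of $\mathbb N$, $\mathbb Q$ and $\mathbb R$.
\end{theorem}
\begin{proof}
For the space bounds, compute $\varphi^*$ by Lemma \ref{lem:main} and apply Proposition \ref{prop:tl}. The matching lower bounds are given by Theorem \ref{thm:lower}. Part (a) is proved in Appendix \ref{app:unary}.
\end{proof}

The following strengthening is proved in Appendix \ref{app:succ}.

\begin{theorem}\label{thm:succ}
Lemma \ref{lem:main}, and the \textsc{ExpSpace} and \textsc{2ExpSpace} claims of Theorem \ref{thm:main}, remain true if the immediate successor relation of $<$ may also be used freely.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\mathcal K$ be a class of linear orders that contains an infinite order or arbitrarily large finite orders. Satisfiability for $\Ul$ over $\mathcal K$ is \textsc{ExpSpace}-hard with arities at most two, and \textsc{2ExpSpace}-hard with arities at most four.
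\end{theorem}
\begin{proof}
Let $G$ and $\eta$ be quantifier-free and use only unary symbols, $<$ and $=$. With a fresh symbol $R$ of arity $1+|\bar y|$, the sentence $\forall x(G(x)\to\exists\bar y\forall\bar z\,\eta)$ can be replaced by the $\Ul$-sentence
\begin{equation}\label{eq:skolem}
\forall x\exists\bar y\,(G(x)\to Rx\bar y)\ \wedge\ \forall x\forall\bar y\forall\bar z\,(Rx\bar y\to\eta).
\end{equation}

We begin with arity four. Fix a deterministic one-tape machine that always halts and uses doubly exponential space. For an input of length $m$, choose $\ell$ polynomial in $m$ such that every configuration can be padded to exactly $N=2^{2^\ell}>m+2$ symbols. Its first symbol is a marker $\#$ that the head never visits. Let halting configurations repeat forever, and concatenate the configurations of the run into a sequence $s_0s_1\dots$. With $s_{-1}=\#$, there is a fixed function $f$ such that
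\[
s_{k+N}=f(s_{k-1},s_k,s_{k+1})\qquad(k\geq0).
\]
Call a symbol \emph{accepting} or \emph{rejecting} if it carries the corresponding halting state. The sequence contains symbols of exactly one of these two sorts.

The intended model consists of consecutive blocks of $2^\ell$ points. Using polynomially many unary predicates, a point of block $k$ stores:
\begin{itemize}
\item its \emph{offset} in the block, a number below $2^\ell$;
\item a \emph{bit}, so that the block spells $k\bmod N$, least significant bit first;
\item a \emph{carry}, which is $1$ iff all earlier bits in the block are $1$;
\item the \emph{triple} $(s_{k-1},s_k,s_{k+1})$;
\item the \emph{index} $\min(k,m+2)$, and a \emph{flag} that is set iff $k<N$.
\end{itemize}
A \emph{block end} is a point with offset $2^\ell-1$. A \emph{row end} is a block end with bit and carry $1$. A point is \emph{final} if it is a block end whose middle symbol is accepting. We impose the following axioms.
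\begin{enumerate}
\item There is a least point. It has offset $0$, index $0$, left symbol $\#$ and the flag set. Offset $0$ implies carry $1$, and index $0$ implies bit $0$. A flagged point with index $i$ has the initial symbol $s_i$ as its middle symbol. No middle symbol is rejecting.
\item Every non-final $x$ has an immediate successor $y$, whose offset is larger by one modulo $2^\ell$. If $x$ is not a block end, then $y$ has the same triple, index and flag as $x$, and its carry is the conjunction of the bit and carry of $x$. If $x$ is a block end, then the first two symbols of $y$ are the last two of $x$, the index grows by one unless it is $m+2$, and $y$ is flagged iff $x$ is flagged and is not a row end.
\item For every $x$ with positive index there is a last $y<x$ with the same offset. The bit of $x$ is the sum modulo $2$ of the bit and carry of $y$.
\item For every unflagged block end $x$ there are $y'\leq y<x'\leq x$ such that:
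\begin{itemize}
\item $y$ is a block end, $x'$ and $y'$ have offset $0$, and no point of $(x',x]$ or $(y',y]$ has offset $0$;
\item any $z\in[x',x]$ and $z'\in[y',y]$ with equal offsets have equal bits;
\item $[y,x)$ contains at most one row end;
\item the middle symbol of $x$ is the value of $f$ on the triple of $y$.
\end{itemize}
\end{enumerate}
By \eqref{eq:skolem}, the axioms can be written in $\Ul$ in polynomial time. Axioms 1--3 need only binary symbols. Axiom 4 needs one symbol of arity four and six variables.

If the machine accepts, then the intended model, cut off at its first final point, is a finite model. Conversely, consider a model on any linear order. Start at the least point and follow successors until a final point is reached, or forever. The points visited form an initial segment, so their witnesses for axioms 3 and 4 lie in this segment too. By axioms 1--3 and induction, their offsets, bits, carries, indices and flags are the intended ones.

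If $x$ ends block $k\geq N$, then its witness $y$ in axiom 4 ends a block $j<k$ with $j\equiv k\pmod N$. The interval $[y,x)$ contains $(k-j)/N$ row ends, so $j=k-N$. By induction, the middle symbol of block $k$ is $s_k$. If the segment is finite, some $s_k$ is accepting. If it is infinite, no $s_k$ is rejecting. In either case the machine accepts.

Finally, relativise the sentence to a fresh nonempty unary predicate. If the machine accepts, the result has a model on every sufficiently large order. Otherwise it has no model. This proves hardness over $\mathcal K$.

For arity two, take a machine using exponential space, put $N=2^\ell$, and represent each $s_k$ by a single point. Drop the bits and carries. Keep the offset, which now equals $k\bmod N$. Treat every point as a block end, and the points with offset $N-1$ as row ends. Replace axioms 3 and 4 by the following: for every unflagged $x$ there is a last $y<x$ with the same offset, and the middle symbol of $x$ is the value of $f$ on the triple of $y$. This needs only a binary symbol, and the rest of the argument is unchanged.
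\end{proof}

\section{Conclusion}

The uniformity condition on the order in \cite{IK} is not needed for decidability, but removing it raises the complexity from \textsc{NExpTime} to \textsc{2ExpSpace}. The increase happens in two steps, at arities two and four. Together with the undecidability theorem of \cite{IK}, this shows that general satisfiability for $\Uo$ with $k$ freely used linear orders is decidable exactly when $k\leq1$. Since the translation preserves the underlying order, it also yields decidability of $\Ul$ over any other class of linear orders over which $\TL$ is decidable.

\appendix

\section{Proof of Lemma \ref{lem:main} for arity three}\label{app:ternary}

Lemma \ref{lem:gap} is too expensive here. We first show that selection problems on pairs have a cheaper encoding. We then reduce triples to pairs by viewing each triple from its middle point.

\subsection{Encoding binary selection problems}

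A \emph{link} is a formula $\lambda(x,y)$ of the form
\[
A(x)\wedge B(y)\wedge x<y\wedge\bigwedge_i[u_i](x,y)\wedge\bigwedge_j\neg[v_j](x,y),
\]
with $A,B\in\TL$ and at most six gap atoms, or the mirror image of such a formula. If $\lambda(x,y)$ is a link, then so is $\lambda(y,x)$.

\begin{lemma}\label{lem:count}
For a link $\lambda$ and $k\geq1$, the property ``at least $k$ points $y$ satisfy $\lambda(x,y)$'' is defined by a $\TL$-formula computable in time polynomial in $k$ and the size of $\lambda$.
\end{lemma}
\begin{proof}
By symmetry, assume the displayed form. If there is no $u_i$, add $\varepsilon$. The required formula is $A\wedge\langle(u_iB^{k-1})_i,\bar v\rangle B$. Given $k$ points satisfying $\lambda$, the last of them witnesses this formula. Conversely, let $y$ be a witness, and choose an occurrence of each $u_iB^{k-1}$ in $(x,y)$. If $k>1$, take the occurrence whose part $B^{k-1}$ starts latest. These $k-1$ points and $y$ all satisfy $\lambda$. The number of words is bounded, so Lemma \ref{lem:interval} gives polynomial time.
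\end{proof}

A \emph{binary system} is a finite list of \emph{kinds}. A kind $\kappa$ consists of a predicate $G_\kappa$, a link $\lambda_\kappa$ with one positive and one negative gap atom, a \emph{channel} $e_\kappa$, and a value. On a labelled order the system defines a selection problem. The slots are the pairs $(\{a,b\},e)$, where $a\neq b$ and $e$ is a channel, with support $\{a,b\}$. Each $a\in G_\kappa$ owns a task $(a,\kappa)$ with the value of $\kappa$. Its options are the slots $(\{a,b\},e_\kappa)$ such that $\lambda_\kappa(a,b)$ holds.

\begin{lemma}\label{lem:binary}
From a binary system one can compute in polynomial time a $\TL$-formula, with additional predicates, such that a labelled order expands to a model of the formula iff its selection problem has a solution.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:select} with supports of size two and with $M$ the number of kinds, so $K$ is polynomial. Introduce predicates for the marking. For a kind $\kappa$ and a colour $\gamma$, the candidates are described by the link
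\[
\lambda_{\kappa,\gamma}(x,y):=G_\kappa(x)\wedge c(x)=\gamma\wedge\lambda_\kappa(x,y)\wedge\gamma\notin F(y).
\]
By Lemma \ref{lem:count} we can count them up to $K$. Add predicates $E_{\kappa,j}$ for $1\leq j<K$. Require that exactly one of them holds at the owner of a poor task of kind $\kappa$, with $j$ at most the number of candidates, and that none holds elsewhere. Such a task designates its $j$-th candidate, counted outwards from the owner.

Write $\lambda_{\kappa,\gamma}$ as $A(x)\wedge B(y)\wedge[u](x,y)\wedge\neg[v](x,y)$, the mirror case being symmetric. Designation is then described by the links
\[
\delta_{\kappa,\gamma,j}(x,y):=E_{\kappa,j}(x)\wedge A(x)\wedge B(y)\wedge[uB^{j-1}](x,y)\wedge\neg[uB^j](x,y)\wedge\neg[v](x,y).
\]
A conjunction of two links with at most three gap atoms each is a link if their directions agree, and is false otherwise. So Lemma \ref{lem:count} applies to all the conjunctions below.

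Condition (i) says that no $y$ satisfies $\delta(x,y)\wedge\delta'(x,y)$ or $\delta(x,y)\wedge\delta'(y,x)$, whenever $\delta,\delta'$ are designation links of kinds with equal channels and different values.

For (ii), let $x$ have colour $\gamma$ and own a task of kind $\kappa$. For each designation link $\delta$ with channel $e_\kappa$, count the points $y$ satisfying $\lambda_{\kappa,\gamma}(x,y)\wedge\delta(x,y)$, and those satisfying $\lambda_{\kappa,\gamma}(x,y)\wedge\delta(y,x)$. The sum of all these counts is the number of poor tasks that designate a candidate of $(x,\kappa)$. We truncate each count at $K$ and compare the sum with $K/2$ by a Boolean circuit of polynomial size. As subformulae may be shared, such a circuit is a $\TL$-formula of polynomial size.
\end{proof}

\subsection{Partitioning the order around a point}

Let $\varphi$ be in normal form, take $r=3$, and apply Lemma \ref{lem:local}. We work in a model of $\theta$. Let $T\geq2$ be the total number of $2$-tables and $3$-tables. This number is exponential.

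The \emph{class} of a point $x$ consists of its $1$-type and the numbers of words of $W$ that occur in $(-\infty,x)$ and in $(x,\infty)$. These two sets of words vary monotonically with $x$, so points of the same class have the same two sets. There are exponentially many classes, each defined by a $\TL$-formula of exponential size.

Fix a point $y$. We describe its right side, and the left side is symmetric. A \emph{name} is a triple $\nu=(P,u,v)$ of a class and two words. It denotes the set
\[
\nu(y)=\{\,x>y\mid P(x)\wedge[u](y,x)\wedge\neg[v](y,x)\,\}.
\]
Fix $P$, and for $u\in W\cup\{\bot\}$ let $X_u$ be the set named $(P,u,\bot)$. These sets are final segments of $X_\varepsilon$, so they form a chain from $X_\bot=\emptyset$ to $X_\varepsilon$. A \emph{cell} is a difference $X_u\setminus X_v$ of consecutive distinct members $X_v\subsetneq X_u$ of this chain. We give it the name $(P,u,v)$, using the first suitable $u,v$ in a fixed enumeration. For every $x$ in the cell, a word $w\in W$ occurs in $(y,x)$ iff $X_u\subseteq X_w$.

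A cell is \emph{large} if it has at least $T$ points. The \emph{right parts} of $y$ are the large cells and the singletons contained in the other cells, for all classes $P$. The $j$-th singleton in the cell $(P,u,v)$ gets the name $(P,uP^{j-1},uP^j)$. The right parts partition $(y,\infty)$, and their names come from a fixed set of exponential size. Left parts are defined symmetrically. We add one dummy left part, named $*$, which counts as a singleton and stands for the absence of a point.

The \emph{profile} of $y$ records its $1$-type and the words of $W$ that occur before it. For each part other than $*$, it also records the side, the name, whether the part is large, and the words of $W$ that occur between $y$ and a point of the part and beyond such a point. The profile can be computed in exponential time from the truth values at $y$ of the following exponentially many statements, taken for both sides:
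\begin{itemize}
\item the $1$-types, and ``$w$ occurs before $y$'' for $w\in W$;
\item ``the set named $(P,u,v)$ has at least $j$ points'', for $u,v\in W\cup\{\bot\}$ and $j\leq T$;
\item ``$w$ occurs beyond some point of class $P$ on this side'', for $w\in W$.
\end{itemize}
Indeed, the second group determines the chains and the sizes of the cells up to $T$. By Lemma \ref{lem:count} and the simulation of algorithms by circuits, every property of the profile that is decidable in exponential time is defined by a $\TL$-formula computable in exponential time.

\subsection{Assigning tables}

A \emph{box} $(y,\mu,\nu)$ is given by a point $y$, called its \emph{centre}, and the names $\mu$ and $\nu$ of a left and a right part of $y$. It consists of the sets $\{x,y,z\}$ with $x\in\mu(y)$ and $z\in\nu(y)$, or of the sets $\{y,z\}$ with $z\in\nu(y)$ if $\mu=*$. Every relevant set lies in exactly one box.

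The sets in a box agree on their $1$-types and on the words of $W$ in their gaps. They therefore have the same admissible tables and carry the same pairs $(w,J)$ from $D$, and all this can be read off the profile of $y$. A box \emph{suits} $d=(w,h,J,\cB_d)$ \emph{on the left}, \emph{at the centre} or \emph{on the right} if its sets carry $(w,J)$ and the position $h$ corresponds to $x$, $y$ or $z$, respectively.

A box is a \emph{point box}, a \emph{line box} or a \emph{full box} if zero, one or two of its parts are large. We treat these as follows.

A point box contains a single set. Its table is recorded at the centre by new predicates, indexed by $\mu$, $\nu$ and the table.

For a full box with admissible tables $\beta_0,\dots,\beta_{t-1}$, where $1\leq t\leq T$, choose surjections $f\colon\mu(y)\to\mathbb Z_t$ and $g\colon\nu(y)\to\mathbb Z_t$. Give $\{x,y,z\}$ the table $\beta_{f(x)+g(z)}$. Then the centre and every point of either part belong to sets of the box with every admissible table. We call this the \emph{cyclic assignment}.

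A line box has the \emph{channel} $e=(\mu,\nu,s)$, where $s$ is the side of its large part. We identify a set of the box with the slot $(\{y,a\},e)$, where $a$ is its member in the large part. This identification is injective across all line boxes, because $s$ tells which of the two points is the centre, and the names then determine the third point, if there is one.

For a channel $e$ and a table $\beta$, let $\lambda_{e,\beta}(y,a)$ say that $y$ is the centre of a line box with channel $e$, that $\beta$ is admissible for this box, and that $a$ is in its large part. This is a link with one positive and one negative gap atom. We define a binary system with the following kinds, all with channel $e$ and value $\beta$.
\begin{itemize}
\item The kind $(e,\beta)$ has the link $\lambda_{e,\beta}$, with the centre $y$ as owner.
\item For $d\in D$ with $\beta\in\cB_d$, the kind $(e,\beta,d)$ has the reversed link, with $a$ as owner. The link also requires that the box suit $d$ on the side of its large part.
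\end{itemize}

A point box \emph{offers} its recorded table, and a full box offers all its admissible tables. A line box with channel $e$ offers $\beta$ if its centre satisfies $G_{(e,\beta)}$. Let $\varphi^*$ be the conjunction of $\theta$, the formula of Lemma \ref{lem:binary} for this system, and the following conditions.
\begin{enumerate}
\item Every box has an admissible table. Every point box has exactly one recorded table, and that table is admissible.
\item Every $a\in Q_d$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] It is the centre of a box that suits $d$ at the centre and offers a table in $\cB_d$.
\item[(b)] It lies in a part of a box that suits $d$ on that side and offers a table in $\cB_d$, and this part is not the large part of a line box.
\item[(c)] It satisfies $G_{(e,\beta,d)}$ for some $e$ and $\beta$.
\end{itemize}
\end{enumerate}
Conditions 1 and 2(a) concern the profile and labels of one point. Condition 2(b) is a disjunction, over names and tables, of formulae $\exists y\,\lambda(a,y)$ with links $\lambda$. The binary system has exponential size. So $\varphi^*$ is computable in exponential time.

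Suppose that $\varphi^*$ has a model, and take a solution of its selection problem. Use the recorded tables in point boxes and the cyclic assignment in full boxes. In line boxes, give each chosen slot the value of the tasks that choose it, and give the other sets any admissible table. All tables are then admissible. Every table offered by a line box appears on one of its sets, and that set contains the centre and the point of the singleton part, if there is one. Hence each of 2(a)--(c) implies that $a$ meets $d$, and Lemma \ref{lem:local} gives a model of $\varphi$ on the same order.

Conversely, take a labelling and tables as in Lemma \ref{lem:local}(b). Record the actual tables of the point boxes. Let $G_\kappa(a)$ hold iff the task $(a,\kappa)$ would have an option whose set actually has the value of $\kappa$ as its table. Choosing such options solves the selection problem, and condition 1 holds. If $a\in Q_d$, consider the box of a set by which $a$ meets $d$. Then 2(a) holds if $a$ is its centre, 2(c) holds if $a$ is in the large part of a line box, and 2(b) holds otherwise. So $\varphi^*$ has a model on the same order. \qed

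\section{Proof of Theorem \ref{thm:main}(a)}\label{app:unary}

Monadic $\mathrm{FO}^2$ without order is \textsc{NExpTime}-hard \cite{Fur} and has the finite model property, which gives the lower bound. The upper bound over $\Ofin$ is contained in \cite{KKwords}. The following selection argument, of a kind standard in tense logic, covers all three classes.

With unary symbols there are no relevant sets and all requests are plain. So $\varphi$ and the formula $\theta$ of Lemma \ref{lem:local} have models on the same orders, and $\theta$ needs only the modalities $\Diamond^+$ and $\Diamond^-$. Let $s$ be its size. In a model of $\theta$, call the set of subformulae true at a point its \emph{state}. By induction on subformulae, the following operations preserve all states.
\begin{enumerate}
\item Let $I$ be a nonempty initial segment without a greatest point, and let $u$ be a nonempty finite sequence of states, each of which occurs cofinally in $I$. Insert points with the states $u^\omega$ directly after $I$. Symmetrically, insert $u^{\omega^*}$ directly before a final segment without a least point.
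\item Pass to a subset that, for every subformula $\psi$, contains a cofinal and coinitial subset of the points satisfying $\psi$.
\end{enumerate}

For each subformula $\psi$ that is true somewhere, mark the greatest point satisfying it, if there is one. Otherwise let $I_\psi$ be the downward closure of the set of these points, and choose a state that contains $\psi$ and occurs cofinally in $I_\psi$. For each segment so obtained, apply operation 1 with $u$ listing the states chosen for that segment. Do the same in the opposite direction, with all choices made in the original model. Then use operation 2 to keep only the marked and the inserted points.

The result is a model that is a concatenation of at most $2s$ pieces. Each piece is a point, or has the form $u^\omega$ or $u^{\omega^*}$ with $|u|\leq s$. There are no pieces $u^{\omega^*}$ if the original model was well-ordered, and there are only points if it was finite.

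We guess such a description, of the shape appropriate to $\mathcal K$. We check that each state contains $\theta$ and respects the Boolean connectives. We also check that it contains a subformula $\Diamond^+\psi$ (respectively, $\Diamond^-\psi$) exactly when some later (respectively, earlier) state contains $\psi$. In an infinite piece it suffices to check the two periods next to its endpoint, since in all further periods a point has the same sets of states before and after it as in the second. This takes time polynomial in $s$, hence exponential in $|\varphi|$. \qed

\section{Proof of Theorem \ref{thm:succ}}\label{app:succ}

The lower bounds are inherited and the normal form is obtained as before. We have to revise the description of assignments in Section \ref{sec:requests}. It must now also say which consecutive positions of $w$ hold adjacent points. If two consecutive positions hold adjacent points, we \emph{tie} them. Otherwise we insert between them a new position with the letter $\top$. Thus we deal with words of length below $2n$ and with occurrences in which tied positions hold adjacent points. There are still exponentially many descriptions. If $|J|\leq1$, we put $J=\emptyset$.

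A \emph{run} is a maximal sequence of positions connected by ties, possibly a single position. Suppose that $h\notin J$ and the run of $h$ contains some $j\in J$. Then $x$ meets the request iff the point $j-h$ successor steps from $x$ exists and meets the local request $d$ with $j$ in place of $h$. In this case we let $\theta_\rho$ say that this point exists and lies in $Q_d$, and we continue with $d$. So we may assume that $h\in J$ or that the run of $h$ avoids $J$.

Call a position \emph{pinned} if it is in $J$, if it is $h$, or if it is the first position of a run that contains neither $h$ nor a member of $J$. Strengthen each pinned letter to say that the appropriate iterated predecessors and successors exist and satisfy the other letters of the run. Then drop all ties except those lying between two members of $J$ in the same run. Every old occurrence is a new one. A new occurrence becomes an old one, with the same pinned points, if we move the untied points of each run inwards next to its pinned part. The strengthened letters guarantee that the moved points have the right labels. Hence carrying, fitting and the occurrence of forbidden words are unchanged.

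The remaining ties say that certain gaps of the $J$-part have exactly as many points, say $t$, as $w$ has positions there. This is expressed by adding $\neg[\top^{t+1}]$ for each such gap. Add to $\Pi$ predicates for $\top$ and for the exponentially many strengthened letters, define them in $\theta$, and replace $n$ by $2n$. Carrying is then again a gap formula over $W$. The proof of Lemma \ref{lem:local} alters occurrences only inside the gap that contains a remote position $h$, and that gap has no ties. So the equivalence in that lemma holds as before, and so does the general case of Lemma \ref{lem:main}.

In Appendix \ref{app:ternary}, the class and the profile of a point must also determine which strengthened letters it satisfies. It suffices to include the existence and the $1$-types of its first $2n$ predecessors and successors. The number of classes remains exponential, and the rest of the proof is unchanged. \qed

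\begin{thebibliography}{99}

\bibitem{BKS} B.~J. Bednarczyk, D.~Kojelis and K.~Szyma\'nski. Two variables and two-dimensional structures. arXiv:2610.20937, 2026.

\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s. A colour problem for infinite graphs and a problem in the theory of relations. \emph{Indag. Math.} 13, 1951.

\bibitem{DR} S.~Demri and A.~Rabinovich. The complexity of linear-time temporal logic over the class of ordinals. \emph{Log. Methods Comput. Sci.} 6(4:9), 2010.

\bibitem{EVW} K.~Etessami, M.~Y. Vardi and T.~Wilke. First-order logic with two variables and unary temporal logic. \emph{Inf. Comput.} 179, 2002.

\bibitem{FK} O.~Fiuk and E.~Kiero\'nski. Alternating quantifiers in uniform one-dimensional fragments with an excursion into three-variable logic. \emph{Log. Methods Comput. Sci.} 21(1:25), 2025.

\bibitem{Fur} M.~F\"urer. The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In \emph{Logic and Machines}, LNCS 171, 1984.

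\bibitem{GKV} E.~Gr\"adel, P.~G. Kolaitis and M.~Y. Vardi. On the decision problem for two-variable first-order logic. \emph{Bull. Symb. Log.} 3, 1997.

\bibitem{Hall} M.~Hall, Jr. Distinct representatives of subsets. \emph{Bull. Amer. Math. Soc.} 54, 1948.

\bibitem{HK} L.~Hella and A.~Kuusisto. One-dimensional fragment of first-order logic. In \emph{Advances in Modal Logic} 10, 2014.

\bibitem{IK} J.~Iso-Tuisku and A.~Kuusisto. Uniform one-dimensional fragment over ordered structures. arXiv:1812.08732, 2018.

\bibitem{KK14} E.~Kiero\'nski and A.~Kuusisto. Complexity and expressivity of uniform one-dimensional fragment with equality. In \emph{MFCS}, 2014.

\bibitem{KK15} E.~Kiero\'nski and A.~Kuusisto. Uniform one-dimensional fragments with one equivalence relation. In \emph{CSL}, 2015.

\bibitem{KKwords} E.~Kiero\'nski and A.~Kuusisto. One-dimensional fragment over words and trees. arXiv:2110.02678, 2021.

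\bibitem{KLPS} A.~Krebs, K.~Lodaya, P.~Pandya and H.~Straubing. Two-variable logic with a between predicate. arXiv:1603.05625, 2016.

\bibitem{Kuu} A.~Kuusisto. On the uniform one-dimensional fragment. In \emph{Description Logics}, 2016. arXiv:1604.01673.

\bibitem{Otto} M.~Otto. Two variable first-order logic over ordered domains. \emph{J. Symb. Log.} 66, 2001.

\bibitem{PH} I.~Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. \emph{J. Log. Lang. Inf.} 14, 2005.

\bibitem{Rey} M.~Reynolds. The complexity of temporal logic over the reals. \emph{Ann. Pure Appl. Logic} 161, 2010.

\bibitem{Sto} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\bibitem{ZH} T.~Zeume and F.~Harwath. Order-invariance of two-variable logic is decidable. In \emph{LICS}, 2016.

\end{thebibliography}

\end{document}
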